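\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dg}{\mathcal{P}_{\mathsf{diag}}}
\newcommand{\off}{\mathcal{P}_{\mathsf{off}}}
\newcommand{\Us}{U^{\star}}
\newcommand{\Ps}{P^{\star}}
\newcommand{\Li}{(\Lambda^{\star})^{-1}}
\newcommand{\Sig}{\Sigma^{\star}_{U,l}}
\newcommand{\kw}{\kappa_{\omega}}
\newcommand{\F}{\mathrm{F}}

\title{A Short Proof of Row-wise Normality for\\ Heteroskedastic PCA with Missing Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the theorem of \citet{YCF} that each row of the \textsf{HeteroPCA} subspace estimate is approximately Gaussian under heteroskedastic noise and missing data. We give a short proof of its general form, in which the rank, condition number, incoherence and noise heterogeneity may all grow. The proof runs the algorithm a second time with one row of noise removed, and shows by a deterministic contraction that the two runs stay close. It needs no sharp $\ell_{2,\infty}$ bound, no leave-two-out sequence and no truncation. We also correct the required number of iterations in one corner case, that of complete data with super-polynomially small noise.
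\end{abstract}

\noindent\textbf{Keywords:} principal component analysis, missing data, heteroskedastic noise, Gaussian approximation, leave-one-out analysis

\section{Introduction}

Attaching error bars to principal component analysis (PCA) requires the distribution of the estimated subspace. This is hard to find when most entries are missing and the noise level varies across coordinates. The diagonal of the sample covariance matrix is then biased, and the estimators that repair it are iterative. \citet{YCF} found the distribution for one such estimator, \textsf{HeteroPCA}. Our purpose is to derive their result by a much shorter argument.

\subsection{Problem formulation}\label{sec:model}

\paragraph{Model.}
The columns $x_1,\dots,x_n$ of $X\in\mathbb{R}^{d\times n}$ are independent draws from $\mathcal N(0,S^\star)$, where
\[
S^\star=\Us\Lambda^\star U^{\star\top},\qquad U^{\star\top}\Us=I_r,\qquad
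\Lambda^\star=\mathsf{diag}(\lambda_1^\star,\dots,\lambda_r^\star),\qquad \lambda_1^\star\ge\dots\ge\lambda_r^\star>0 .
\]
The data matrix $Y$ has entries $Y_{ij}=b_{ij}(X_{ij}+\eta_{ij})$. The variables $b_{ij},\eta_{ij}$ are independent of each other and of $X$, and satisfy the following.
\begin{itemize}
\item \emph{Sampling:} $b_{ij}\sim\mathsf{Bernoulli}(p)$.
\item \emph{Noise:} $\E\eta_{ij}=0$, $\E\eta_{ij}^2=\omega_i^2>0$, and $\eta_{ij}$ has sub-Gaussian norm $O(\omega_i)$.
\end{itemize}
We seek the law of one row of the \textsf{HeteroPCA} estimate of $\Us$.

\paragraph{The existing proof.}
\citet{YCF} first establish an expansion that holds for all rows at once with very high probability. This takes thirteen lemmas, uses leave-one-out and leave-two-out estimates, and starts from the $\ell_{2,\infty}$ theory of \citet{Cai}. They then truncate the noise, apply a central limit theorem conditionally on $X$, and show that the conditional covariance concentrates. We know of no other proof that covers their range of parameters.

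\subsection{Our contributions}

\begin{itemize}
\item \emph{A deterministic expansion of one row} (Theorem~\ref{thm:det}). Its only hypotheses on the noise are two spectral norm bounds.
\item \emph{A short proof of the distributional theorem} (Theorem~\ref{thm:main}), with the original sampling and noise conditions and the original rate. We quote only general-purpose tools: a moment bound for sums of independent matrices, and the multivariate Berry--Esseen theorem with its smoothing inequality.
\end{itemize}

\subsection{Paper organization}

Section~\ref{sec:alg} recalls the algorithm, Section~\ref{sec:theory} states the theorem, and Section~\ref{sec:related} credits the ideas we borrow. Section~\ref{sec:detour} states the deterministic expansion, and Section~\ref{sec:disc} discusses its limits. Appendices~\ref{app:det}--\ref{app:aux} contain the whole proof. Appendix~\ref{app:tools} states the quoted tools, and Appendix~\ref{app:p1} treats the corner case.

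\subsection{Notation}

We put $L=\log(n+d)$. The relations $\lesssim$ and $\gtrsim$ hide positive constants; in our conclusions these depend only on the constants in the hypotheses. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices, and $O(a)$ denotes an object of norm $\lesssim a$. We write $\|\cdot\|_\F$ and $\langle\cdot,\cdot\rangle$ for the Frobenius norm and inner product, $\|\cdot\|_{2,\infty}$ for the largest row norm, $S^+$ for the pseudo-inverse, and $e_l$ for the $l$-th basis vector. The map $\dg$ keeps the diagonal of a matrix and $\off$ keeps the rest. If $H=Q_1DQ_2^\top$ is an SVD, then $\mathsf{sgn}(H)=Q_1Q_2^\top$.

\section{Background: the algorithm \textsf{HeteroPCA}}\label{sec:alg}

Let $M=Y/p$. The algorithm of \citet{ZCW} keeps the off-diagonal part of $MM^\top/n$ and repeatedly imputes the diagonal. Starting from $S^{t}=0$ at $t=-1$, it computes for $t=0,1,\dots,t_0$
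\begin{equation}\label{eq:alg}
G^t=\off(MM^\top/n)+\dg(S^{t-1}),\qquad S^t=U^t\Lambda^tU^{t\top},
\end{equation}
where $(U^t,\Lambda^t)$ collects the top $r$ eigenpairs of $G^t$. Ties are broken by a fixed measurable rule. The output is $U=U^{t_0}$. We write
\[
P^t=U^tU^{t\top},\qquad \Ps=\Us U^{\star\top},\qquad R=\mathsf{sgn}(U^\top\Us).
\]

\section{Distributional theory}\label{sec:theory}

\subsection{Key quantities and assumptions}

Let $\kappa=\lambda_1^\star/\lambda_r^\star$, and let $\mu$ and $\kw$ satisfy
\[
\|\Us\|_{2,\infty}\le\nu:=\sqrt{\mu r/d},\qquad \omega_{\max}^2/\omega_{\min}^2\le\kw .
\]
The effective noise is $E=M-X$. Given $X$, its entries are independent and centered. Their conditional and unconditional variances are
\[
\sigma_{ij}^2=\frac{\omega_i^2+(1-p)X_{ij}^2}{p},\qquad \sigma_i^2=\frac{\omega_i^2+(1-p)S^\star_{ii}}{p}.
\]
In this notation, the covariance matrix found by \citet{YCF} is
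\begin{equation}\label{eq:cov}
\begin{gathered}
\Sig=\frac{\sigma_l^2}{n}\Li+\frac{2(1-p)}{np}U_{l,\cdot}^{\star\top}U^\star_{l,\cdot}
+\Li U^{\star\top}\mathsf{diag}(d^\star_{l,1},\dots,d^\star_{l,d})\,\Us\Li,\\
d^\star_{l,i}=\frac{\sigma_l^2\sigma_i^2}{n}+\frac{2(1-p)^2}{np^2}S_{li}^{\star2}.
\end{gathered}
\end{equation}
The number of iterations is governed by
\[
\zeta_\omega=\frac{\omega_{\max}^2L}{p\lambda_r^\star}\sqrt{\frac dn}+\omega_{\max}\sqrt{\frac{dL}{np\lambda_r^\star}},
\qquad \zeta_p=\frac{L^2}{p\sqrt{nd}}+\frac{L}{\sqrt{np}} .
\]

\subsection{Distributional guarantees for \textsf{HeteroPCA}}

\begin{theorem}\label{thm:main}
Consider the model of Section~\ref{sec:model}, with $p=1$ or $p\le 1-c_0$ for a constant $c_0>0$. Assume
\begin{subequations}\label{eq:hyp}
\begin{gather}
d\gtrsim\kappa^7\mu^3r^{7/2}\kw^2L^5,\qquad np\gtrsim\kappa^9\mu^3r^{11/2}\kw^2L^7,\qquad ndp^2\gtrsim\kappa^9\mu^4r^{13/2}\kw^2L^9,\\
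\frac{\omega_{\max}^2}{p\lambda_r^\star}\sqrt{\frac dn}\lesssim\frac1{\kappa^4\mu^{3/2}r^{11/4}\kw L^{7/2}},\qquad
\omega_{\max}\sqrt{\frac d{np\lambda_r^\star}}\lesssim\frac1{\kappa^{3/2}\mu r^{5/4}\kw^{1/2}L^3}.
\end{gather}
\end{subequations}
Let $t_0\gtrsim\log\frac1{\zeta_\omega+\zeta_p}$ if $p<1$, and $t_0\gtrsim\log\frac1{\zeta_\omega}$ if $p=1$. Then for every $1\le l\le d$ and every measurable convex set $\mathcal C\subseteq\mathbb R^r$,
\[
\Big|\Prob\big([UR-\Us]_{l,\cdot}\in\mathcal C\big)-\mathcal N(0,\Sig)\{\mathcal C\}\Big|\lesssim L^{-1/2}.
\]
\end{theorem}

This is Theorem~6 of \citet{YCF}, in the numbering of the February 2024 arXiv version. Their Theorem~1 is the case $\kappa,\mu,r,\kw\asymp1$. They state the error as $o(1)$ and prove the rate $L^{-1/2}$. Their additional lower bound on $n$ follows from the one on $np$.

\begin{remark}\label{rem:p1}
The original statement asks only for $t_0\gtrsim\log\frac1{\zeta_\omega+\zeta_p}$ when $p=1$ as well. In that case $\zeta_p\lesssim n^{-3/14}$, because $L^7\lesssim n$. The two requirements are therefore equivalent whenever $\omega_{\max}^2/\lambda_r^\star\ge n^{-C}$ for a constant $C$. Without a lower bound on the noise, the original requirement is insufficient: Appendix~\ref{app:p1} gives a counterexample.
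\end{remark}

\subsection{A glimpse of the proof}

Take $\lambda_r^\star=1$ and $\kappa,\mu,r,\kw\asymp1$, and ignore logarithms. If the noise in the Gram matrix has norm $\varepsilon$, then a row of $U$ fluctuates on the scale $\varepsilon/\sqrt d$. The troublesome remainder is $(P^{t_0}-\Ps)w$, where $w$ is the contribution of $E_{l,\cdot}$ to row $l$ of the Gram matrix. Multiplying norms gives $\varepsilon^2$, and we need to gain a factor $\sqrt d$. A variance calculation gives this gain for any projector that does not depend on $E_{l,\cdot}$. So we must find such a projector within $\varepsilon/\sqrt d$ of $P^{t_0}$.

\paragraph{Comparing two runs.}
\citet{YCF} take this projector from a leave-one-out matrix with the \emph{true} diagonal. They must then show that the imputed diagonal is accurate to $\varepsilon/\sqrt d$, and for this they prove that every row of every iterate has norm $O(d^{-1/2})$. We let the leave-one-out run impute its own diagonal. The two diagonals now need only be close to each other. Their difference contracts as soon as the rows of the iterates are shorter than a small \emph{constant}, and a spectral norm bound already gives this.

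\paragraph{Using only low moments.}
Since no other row needs fine control, there is no union bound over rows, and Markov's inequality suffices. We also apply the Berry--Esseen theorem without conditioning on $X$, to a sum whose covariance is exactly \eqref{eq:cov}.

\section{Other related works}\label{sec:related}

The statement of Theorem~\ref{thm:main}, the form of the leading term and the final smoothing step come from \citet{YCF}. That incoherence makes diagonal imputation contract in spectral norm is due to \citet{ZCW}; Lemma~\ref{lem:crude} is a version of their argument. Leave-one-out analysis of eigenvectors was developed by \citet{ZB} and \citet{AFWZ}, and for diagonal-deleted Gram matrices by \citet{Cai} and \citet{AFW}. Running an entire algorithm on leave-one-out data is also an established device \citep{ZB,Ma,DC}. The inner product bound in Lemma~\ref{lem:pair}(b) expresses the local concavity of the rank constraint \citep{BH}. What we add is the observation that, for \textsf{HeteroPCA}, these ideas combine into an argument about a single row.

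\citet{ALP} prove an entrywise Berry--Esseen theorem for \textsf{HeteroPCA} using series expansions, leave-one-out arguments and $\ell_{2,\infty}$ bounds. They allow dependence within rows, but need a stronger signal when $n\gg d$. \citet{ZC} obtain estimation bounds free of the condition number for a deflated version of the algorithm.

\section{A detour: a deterministic expansion}\label{sec:detour}

In this section $M=X+E$ is deterministic, and the columns of $X$ lie in the range of $\Us$. Fix $l$ and define
\begin{equation}\label{eq:AN}
G^\natural=\frac{XX^\top}n=\Us\Lambda^\natural U^{\star\top},\quad
A=\frac{XE^\top}n,\quad N=\frac{\off(EM^\top)}n,\quad w=N^\top e_l,\quad u=\|U^\star_{l,\cdot}\|.
\end{equation}
The matrix $\Lambda^\natural$ need not be diagonal. Let $\bar M$ be $M$ with its $l$-th row replaced by $X_{l,\cdot}$, and let $\bar G^t,\bar S^t,\bar P^t$ be the iterates of \eqref{eq:alg} on the input $\bar M$.

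\begin{theorem}\label{thm:det}
Let $\|\Us\|_{2,\infty}\le\nu$ and $\varepsilon+\nu\le\gamma\le1/250$. Suppose that
\[
\|A\|,\|N\|\le\varepsilon,\qquad \tfrac34I\preceq\Lambda^\natural\preceq\nu^{-1}I,\qquad
\|(\Lambda^\natural)^{-1}-\Li\|\le\gamma,\qquad(44\gamma)^{t_0}\le\varepsilon .
\]
Then $\|\bar P^{t_0}-\Ps\|\le20\gamma$ and, with an absolute constant,
\begin{equation}\label{eq:det}
\begin{aligned}
\big\|[UR-\Us]_{l,\cdot}-w^\top\Us\Li\big\|
\lesssim{}&\gamma\sum_{t=0}^{t_0}2^{t-t_0}\|\bar P^tw\|+\|(\bar P^{t_0}-\Ps)w\|\\
&+\|e_l^\top\Ps N\Us\|+\gamma\varepsilon u .
\end{aligned}
\end{equation}
\end{theorem}

The vector $w$ is linear in $E_{l,\cdot}$, while the projectors $\bar P^t$ do not involve $E_{l,\cdot}$. In the PCA model, each random term on the right can therefore be bounded by a variance calculation.

\section{Discussion}\label{sec:disc}

Row-wise normality of \textsf{HeteroPCA} follows from the stability of the algorithm under a change of one row. Two questions are left open.
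\begin{itemize}
\item \emph{Uniform bounds.} Our argument bypasses the uniform expansion in Theorem~5 of \citet{YCF} and does not reprove it. We have also not revisited their results on plug-in variances and on the entries of $S^\star$. Can Theorem~\ref{thm:det} shorten those proofs too?
\item \emph{Dependence on $\kappa,\mu,r,\kw$.} Most inequalities in Appendix~\ref{app:aux} hold with room to spare. We have not sought the weakest version of \eqref{eq:hyp}.
\end{itemize}

\appendix

\section{Analysis for the deterministic expansion (Theorem~\ref{thm:det})}\label{app:det}

\subsection{Two key lemmas}

\begin{lemma}\label{lem:pair}
Let $S,\bar S$ be symmetric matrices of rank $r$ whose nonzero eigenvalues are at least $1/2$. Let $P,\bar P$ be the projectors onto their ranges, and let $B=S-\bar S$.
\begin{enumerate}
\item[(a)] For all vectors $a,b$,
\begin{equation}\label{eq:bil}
|a^\top Bb|\le\|\bar Pa\|\,\|Bb\|+\|B(I-\bar P)a\|\,\|Pb\| .
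\end{equation}
Hence $\|\dg(B)\|\le(\|P\|_{2,\infty}+\|\bar P\|_{2,\infty})\|B\|$, and likewise for the Frobenius norm.
\item[(b)] We have $\|P-\bar P\|\le2\|B\|$. If $T,\bar T$ are symmetric and $ST=\bar S\bar T=0$, then
\[
|\langle B,T-\bar T\rangle|\le2(\|T\|+\|\bar T\|)\|B\|_\F^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $(I-\bar P)B(I-P)=0$, we have $B=\bar PB+(I-\bar P)BP$, which gives \eqref{eq:bil}. Now set $a=b=e_i$ and take the $\ell_\infty$ or $\ell_2$ norm over $i$.

(b) The ranks are equal, so $\|P-\bar P\|=\|(I-\bar P)P\|=\|(I-\bar P)BS^+\|\le2\|B\|$. Next, $\langle B,T-\bar T\rangle=-\langle S,\bar T\rangle-\langle\bar S,T\rangle$. From $\bar T=(I-\bar P)\bar T(I-\bar P)$ and $0\preceq S\preceq2S^2$ we get
\[
|\langle S,\bar T\rangle|\le\|\bar T\|\operatorname{tr}\big[(I-\bar P)S(I-\bar P)\big]
\le2\|\bar T\|\,\|S(I-\bar P)\|_\F^2\le2\|\bar T\|\,\|B\|_\F^2,
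\]
because $S(I-\bar P)=B(I-\bar P)$. The other term is symmetric.
\end{proof}

Write $\Delta^t=G^t-G^\natural$ and $D^t=\dg(\Delta^t)$. Since $MM^\top=XX^\top+XE^\top+EM^\top$, the definitions give
\begin{equation}\label{eq:G}
\Delta^t=\off(A)+N+D^t,\qquad G^t-\bar G^t=e_lw^\top+we_l^\top+\dg(S^{t-1}-\bar S^{t-1}).
\end{equation}

\begin{lemma}\label{lem:crude}
Under the hypotheses of Theorem~\ref{thm:det}, for every $t\ge0$ the matrix $S^t$ has $r$ eigenvalues that are at least $1/2$, and
\[
\|D^t\|\le\gamma,\qquad\|G^t-S^t\|\le\|\Delta^t\|\le5\gamma,\qquad\|P^t-\Ps\|\le4\|\Delta^t\|,\qquad\|P^t\|_{2,\infty}\le21\gamma .
\]
Moreover, $\|D^{t_0}\|\lesssim\gamma\varepsilon$ and $\|\Delta^{t_0}\|\lesssim\varepsilon$. The same holds for the run on $\bar M$.
\end{lemma}

\begin{proof}
As $w\perp e_l$, we have $\|e_lw^\top+we_l^\top\|=\|w\|\le\varepsilon$. So \eqref{eq:G} gives $\|\off(\Delta^t)\|\le4\varepsilon$ in both runs, and we use nothing else about the noise.

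Initially $\|D^0\|=\|\dg(G^\natural)\|\le\nu^2\|\Lambda^\natural\|\le\gamma$. Suppose that $\|D^t\|\le\gamma$, so that $\|\Delta^t\|\le5\gamma$. Weyl's inequality gives the claims on the eigenvalues and on $G^t-S^t$. Hence $\|S^t-G^\natural\|\le2\|\Delta^t\|$, and Lemma~\ref{lem:pair}(b) gives the claims on $P^t$. By Lemma~\ref{lem:pair}(a),
\[
\|D^{t+1}\|=\|\dg(S^t-G^\natural)\|\le22\gamma\cdot2\|\Delta^t\|\le44\gamma\,(4\varepsilon+\|D^t\|)\le220\gamma^2\le\gamma .
\]
This closes the induction. Iterating the same inequality yields $\|D^{t_0}\|\lesssim\gamma\varepsilon+(44\gamma)^{t_0}\gamma\lesssim\gamma\varepsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:det}}

The bound on $\bar P^{t_0}-\Ps$ is part of Lemma~\ref{lem:crude}. We omit the superscript $t$ when it is clear.

\paragraph{Step 1: an identity for row $l$.}
Let $\widetilde D=D-\dg(A)$. Since $A=\Ps A$, we have $\|\dg(A)\|\le\nu\varepsilon$, and so $\|\widetilde D\|\le2\gamma$. Now $G=(G^\natural+A)+N+\widetilde D$, and $I-\Ps$ annihilates $G^\natural+A$. As $P=GS^+$,
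\begin{equation}\label{eq:row}
e_l^\top(I-\Ps)P=w^\top S^++\widetilde D_{ll}\,e_l^\top S^+-e_l^\top\Ps(N+\widetilde D)S^+ .
\end{equation}
Taking norms and using $S^+=PS^+$ gives $\|Pe_l\|\le u+2\|Pw\|+4\gamma\|Pe_l\|+6\gamma u$. Therefore
\begin{equation}\label{eq:Pe}
\|Pe_l\|\le2u+3\|Pw\| .
\end{equation}

\paragraph{Step 2: the two runs stay close.}
Let $B=S^t-\bar S^t$ and $\delta_t=\|B\|_\F$, with $\delta_{-1}=0$. We bound $\langle B,G-\bar G\rangle$ from below by Lemma~\ref{lem:pair}(b), with $T=G-S$ and $\bar T=\bar G-\bar S$. We bound it from above by \eqref{eq:G} and Lemma~\ref{lem:pair}(a). This gives
\[
(1-20\gamma)\,\delta_t^2\le\langle B,G-\bar G\rangle
\le\delta_t\big(2\|\bar Pw\|+2\varepsilon\|Pe_l\|+42\gamma\,\delta_{t-1}\big).
\]
Lemma~\ref{lem:pair}(b) also gives $\|(P-\bar P)w\|\le2\varepsilon\delta_t$, so \eqref{eq:Pe} implies $\|Pe_l\|\le2u+3\|\bar Pw\|+6\varepsilon\delta_t$. Substituting, and using $\varepsilon\le\gamma\le1/250$, we obtain
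\[
\delta_t\le\tfrac12\delta_{t-1}+3\|\bar P^tw\|+5\varepsilon u .
\]
It follows that
\begin{equation}\label{eq:stab}
\|(P^{t_0}-\bar P^{t_0})w\|\le2\varepsilon\delta_{t_0}\lesssim\varepsilon\sum_{t=0}^{t_0}2^{t-t_0}\|\bar P^tw\|+\varepsilon^2u .
\end{equation}

\paragraph{Step 3: extracting the leading term.}
Let $t=t_0$, so that $\|\Delta\|,\|P-\Ps\|\lesssim\varepsilon$ and $\|\widetilde D\|\lesssim\gamma\varepsilon$. By the definition of $R$, the matrix $H=U^{\star\top}UR$ is symmetric, and its eigenvalues are the cosines of the principal angles between $U$ and $\Us$. Thus $\|H-I\|\le\|P-\Ps\|^2\lesssim\varepsilon^2$, and
\begin{equation}\label{eq:split}
UR-\Us=(I-\Ps)UR+\Us(H-I)=O(\varepsilon).
\end{equation}
Put $K=S^+UR=S^+\Us+O(\varepsilon)$. Since $P\Us=S^+G\Us=S^+\Us\Lambda^\natural+O(\varepsilon)$ and $K=PK$,
\[
K=P\big(\Us\Li+O(\gamma)\big)=\Us\Li+O(\gamma).
\]
Multiply \eqref{eq:row} on the right by $UR$. By \eqref{eq:split}, its left side becomes $[UR-\Us]_{l,\cdot}+O(\varepsilon^2u)$. The three terms on its right side become
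\begin{align*}
w^\top K&=w^\top\Us\Li+O\big(\|(P-\Ps)w\|+\gamma\|Pw\|\big),\\
\widetilde D_{ll}\,e_l^\top K&=O(\gamma\varepsilon\|Pe_l\|)=O(\gamma\varepsilon u+\gamma\|Pw\|),\\
e_l^\top\Ps(N+\widetilde D)K&=O\big(\|e_l^\top\Ps N\Us\|+\gamma\varepsilon u\big).
\end{align*}
Replacing $Pw$ by $\bar Pw$ at the cost \eqref{eq:stab} proves \eqref{eq:det}. \qed

\section{Analysis for PCA (Theorem~\ref{thm:main})}\label{app:pca}

Rescale the data so that $\lambda_r^\star=1$. We may assume that $n+d$ is large, since otherwise the claim is trivial. Fix $l$, keep the notation \eqref{eq:AN}, and set
\[
\sigma^2=\frac{\omega_{\max}^2+(1-p)\kappa\nu^2}p,\qquad\tau^2=\frac{\kappa+\sigma^2}n,\qquad
\varepsilon=L\sigma\tau\sqrt d,\qquad\gamma=\varepsilon+\nu+\frac{2rL}{\sqrt n}.
\]
Note that $\sigma_i\le\sigma$ for all $i$. Let $s^2$ be the smallest eigenvalue of $\Sig$, and let $\mathcal F$ be the $\sigma$-algebra generated by $X$ and $\bar M$.

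To define the leading term, form $\widetilde M$ from $M$ by redrawing $(b_{lj},\eta_{lj})_{j\le n}$ independently, keeping $X$ and the other rows. Put
\[
Z=n^{-1}E_{l,\cdot}\widetilde M^\top\Us\Li .
\]
The following three lemmas are proved in Appendix~\ref{app:aux}.

\begin{lemma}[Sizes of the parameters]\label{lem:par}
We have $\gamma+\kappa\nu\lesssim L^{-2}$, $t_0\gtrsim\log(1/\varepsilon)$, and
\[
\sigma_l^2\tau^2\le\kappa^3\kw\mu r\,s^2,\qquad r^{1/4}\gamma\tau\big(\sqrt r\,\sigma_l+\sqrt d\,\sigma u\big)\lesssim s/L^2 .
\]
\end{lemma}

\begin{lemma}[Second moments]\label{lem:mom}
\leavevmode
\begin{enumerate}
\item[(a)] $\E(a^\top Ab)^2+\E(a^\top Nb)^2\lesssim\sigma^2\tau^2$ for all fixed unit vectors $a,b$.
\item[(b)] $\E\|A\|^2+\E\|N\|^2\lesssim\varepsilon^2/L$ and $\E\|M\|^2\lesssim Ln^2\tau^2$.
\item[(c)] $\E\|Qw\|\lesssim L\sigma_l\tau$ for every $\mathcal F$-measurable matrix $Q$ with $\|Q\|_\F\le1$.
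\end{enumerate}
\end{lemma}

\begin{lemma}[The leading term]\label{lem:clt}
We have $\E\|Z-w^\top\Us\Li\|\lesssim\nu\sigma_l\tau$. For every measurable convex set $\mathcal C$, we have $|\Prob(Z\in\mathcal C)-\mathcal N(0,\Sig)\{\mathcal C\}|\lesssim L^{-3}$.
\end{lemma}

\paragraph{Step 1: a good event.}
Write $X=\Us(\Lambda^\star)^{1/2}F$, where $F\in\mathbb R^{r\times n}$ is standard Gaussian. Let
\[
\mathcal E=\big\{\|A\|\le\varepsilon,\ \|N\|\le\varepsilon,\ \|FF^\top/n-I\|\le rL/\sqrt n\big\}.
\]
Since $\E\|FF^\top/n-I\|_\F^2=r(r+1)/n$, Lemma~\ref{lem:mom}(b) and Markov's inequality give $\Prob(\mathcal E^{\mathrm c})\lesssim1/L$. On $\mathcal E$, the matrix $\Lambda^\natural=(\Lambda^\star)^{1/2}(FF^\top/n)(\Lambda^\star)^{1/2}$ lies between $\frac34I$ and $2\kappa I$, and $\|(\Lambda^\natural)^{-1}-\Li\|\le2rL/\sqrt n$. By Lemma~\ref{lem:par}, for large $n+d$ we have $\gamma\le1/250$, $2\kappa\le\nu^{-1}$ and $(44\gamma)^{t_0}\le\varepsilon$. So Theorem~\ref{thm:det} applies on $\mathcal E$.

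\paragraph{Step 2: the mean size of the remainder.}
The matrices $\bar P^t$ and $(\bar P^{t_0}-\Ps)\mathbf 1\{\|\bar P^{t_0}-\Ps\|\le20\gamma\}$ are $\mathcal F$-measurable. Their Frobenius norms are at most $\sqrt r$ and $20\gamma\sqrt{2r}$. By Lemma~\ref{lem:mom}(c), the first two terms of \eqref{eq:det}, restricted to $\mathcal E$, have mean $\lesssim\gamma\sqrt rL\sigma_l\tau$. By Lemma~\ref{lem:mom}(a), the third has mean $\lesssim u\sqrt r\sigma\tau\le\gamma\varepsilon u$. With $\Psi=[UR-\Us]_{l,\cdot}-Z$, Lemmas~\ref{lem:clt} and~\ref{lem:par} now give
\[
\E\big[\|\Psi\|\mathbf 1_{\mathcal E}\big]\lesssim L\gamma\tau\big(\sqrt r\,\sigma_l+\sqrt d\,\sigma u\big)\lesssim\frac s{r^{1/4}L}.
\]

\paragraph{Step 3: Gaussian approximation.}
Let $y=(Z+\Psi)(\Sig)^{-1/2}$, $z=Z(\Sig)^{-1/2}$ and $h=r^{-1/4}L^{-1/2}$. By Steps 1 and 2 and Markov's inequality, $\Prob(\|y-z\|>h)\lesssim L^{-1/2}$. For a convex set $\mathcal C$, with $\mathcal C^{\pm h}$ as in Theorem~\ref{thm:BE},
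\[
\Prob(z\in\mathcal C^{-h})-O(L^{-1/2})\le\Prob(y\in\mathcal C)\le\Prob(z\in\mathcal C^h)+O(L^{-1/2}).
\]
By Lemma~\ref{lem:clt} and Theorem~\ref{thm:BE}(b), both $\Prob(z\in\mathcal C^{\pm h})$ equal $\mathcal N(0,I_r)\{\mathcal C\}+O(L^{-1/2})$. Invertible linear maps preserve convexity, so Theorem~\ref{thm:main} follows. \qed

\section{Proofs of auxiliary lemmas}\label{app:aux}

\subsection{Proof of Lemma~\ref{lem:par}}

Expanding the definition gives $\varepsilon\lesssim L(a_1+a_2+a_3+a_4)$, where
\[
a_1=\omega_{\max}\sqrt{\frac{\kappa d}{np}},\qquad a_2=\kappa\sqrt{\frac{\mu r}{np}},\qquad
a_3=\frac{\omega_{\max}^2}p\sqrt{\frac dn},\qquad a_4=\frac{\kappa\mu r}{p\sqrt{nd}} .
\]
Substituting \eqref{eq:hyp} term by term, we get
\begin{equation}\label{eq:sizes}
La_1\lesssim\frac{L^{-2}}{\kappa\kw^{1/2}\mu r^{5/4}},\qquad
L(a_2+a_3+a_4)+\kappa\nu+\frac{rL}{\sqrt n}\lesssim\frac{L^{-2}}{\kappa^2\kw\mu r^{5/4}} .
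\end{equation}
In particular, $\gamma+\kappa\nu\lesssim L^{-2}$. We always have $\zeta_\omega\le2\varepsilon$. If $p\le1-c_0$, then $\sigma^2\gtrsim1/(dp)$, so $\zeta_p\lesssim L\varepsilon\lesssim\sqrt\varepsilon$. In both cases $t_0\gtrsim\log(1/\varepsilon)$.

A unit vector $v$ in the range of $\Us$ satisfies $v_i^2\le\|U^\star_{i,\cdot}\|^2\le S^\star_{ii}$. Hence $\sum_iS^\star_{ii}v_i^2\ge\sum_iv_i^4\ge1/d$, and
\[
\sum_i\sigma_i^2v_i^2\ge\frac{\omega_{\min}^2+(1-p)/d}p\ge\frac{\sigma^2}{\kappa\kw\mu r}.
\]
Inserting this in \eqref{eq:cov} gives
\begin{equation}\label{eq:s}
s^2\ge\frac{\sigma_l^2}{n\kappa^2}\Big(\kappa+\frac{\sigma^2}{\kappa\kw\mu r}\Big)\ge\frac{\sigma_l^2\tau^2}{\kappa^3\kw\mu r}.
\end{equation}

It remains to show $\rho\gamma\lesssim L^{-2}$ for $\rho=r^{1/4}\tau(\sqrt r\sigma_l+\sqrt d\sigma u)/s$. From $u^2\le\min(\nu^2,S^\star_{ll})$ we get $\sigma^2u^2\le\kappa\kw\nu^2\sigma_l^2$. Together with \eqref{eq:s}, this gives $\rho\lesssim\kappa^2\kw\mu r^{5/4}$. By \eqref{eq:sizes}, we are done if $a_1\le\max(a_2,a_3)$.

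Otherwise $\kappa\nu^2<\omega_{\max}^2<p\kappa$. Then $\sigma^2\le2\kappa$ and $\sigma^2\le2\kw\sigma_l^2$, and the first bound in \eqref{eq:s} gives $\sigma_l\tau\lesssim\kappa s$. Hence $\rho\lesssim\kappa\kw^{1/2}\mu^{1/2}r^{3/4}$, and \eqref{eq:sizes} again suffices. \qed

\subsection{Proof of Lemma~\ref{lem:mom}}

Let $\xi_j$ and $m_j=x_j+\xi_j$ be the columns of $E$ and $M$. Then
\[
A=\frac1n\sum_jx_j\xi_j^\top,\qquad N=\frac1n\sum_j\off(\xi_jm_j^\top),\qquad M=\sum_jm_je_j^\top
\]
are sums of independent centered matrices. Since $x_j$ is Gaussian, for each fixed $q\ge1$,
\begin{equation}\label{eq:gauss}
\|\sigma_{ij}\|_{L^q}\lesssim\sigma_i,\qquad\|a^\top x_j\|_{L^q}\lesssim\sqrt\kappa\,\|a\| .
\end{equation}
We bound moments of products of these variables by H\"older's inequality.

\paragraph{Part (a).}
Let $b^{(i)}$ be $b$ with its $i$-th coordinate set to zero. Then
\[
a^\top\off(\xi_jm_j^\top)b=\sum_ia_i\,(x_j^\top b^{(i)})\,E_{ij}+\sum_{i<k}(a_ib_k+a_kb_i)\,E_{ij}E_{kj}.
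\]
The terms are orthogonal given $X$. By \eqref{eq:gauss}, the second moment is $\lesssim\sigma^2\kappa+\sigma^4=n\sigma^2\tau^2$. Similarly, $\E(a^\top x_j\xi_j^\top b)^2\lesssim\sigma^2\kappa$. Summing over $j$ proves (a).

\paragraph{Part (b).}
We apply Theorem~\ref{thm:tropp}. Let $\varepsilon_0=\sigma\tau\sqrt d=\varepsilon/L$. Summing (a) over a basis of vectors $a$ or $b$ shows that the variance parameters of $A$ and $N$ are $\lesssim\varepsilon_0^2$.

To bound the largest summand, put $\theta=\mathbf 1\{p<1\}$, so that $\theta\lesssim1-p$, and write
\begin{equation}\label{eq:E}
E_{ij}=p^{-1}b_{ij}(\theta X_{ij}+\eta_{ij})-\theta X_{ij}.
\end{equation}
Thus $\|\xi_j\|\le g(\sqrt k/p+\sqrt d)$, where $g=\max_{i,j}(\theta|X_{ij}|+|\eta_{ij}|)$ and $k=\max_j\sum_ib_{ij}$ are independent. The sub-Gaussian maximal inequality gives $\E g^4\lesssim(p\sigma^2L)^2$. From $\E e^k\le ne^{2dp}$ we get $\E k^2\lesssim(dp+L)^2$. Therefore
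\[
\big\|\max_j\|\xi_j\|\big\|_{L^4}\lesssim\beta:=\sigma\sqrt{L(d+L/p)},\qquad\big\|\max_j\|x_j\|\big\|_{L^4}\lesssim\sqrt{\kappa rL},
\]
where the second bound is the maximal inequality for the entries of $F$.

The summands of $A$ and $N$ have norm at most $2\|\xi_j\|(\|\xi_j\|+\|x_j\|)/n$. Since $\varepsilon_0$ dominates both $\sigma\sqrt{\kappa d/n}$ and $\sigma^2\sqrt{d/n}$,
\[
\frac{L\beta^2}n\le\varepsilon_0\Big(L\varepsilon+\frac{L^3}{p\sqrt{nd}}\Big)\lesssim\varepsilon_0,\qquad
\frac{L\beta\sqrt{\kappa rL}}n\lesssim\varepsilon_0\sqrt{\frac{rL^5}{np}}\lesssim\varepsilon_0 .
\]
Theorem~\ref{thm:tropp} now gives $\E\|A\|^2+\E\|N\|^2\lesssim L\varepsilon_0^2=\varepsilon^2/L$.

For $M$, we have $\|\E MM^\top\|\le n(\kappa+\sigma^2)=n^2\tau^2$. The matrix $\E M^\top M$ is diagonal, with norm at most $\E\max_j\|m_j\|^2\lesssim\beta^2+\kappa rL\lesssim n\kappa/L$. So the same theorem gives $\E\|M\|^2\lesssim Ln^2\tau^2$.

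\paragraph{Part (c).}
Let $M_0$ be $M$ with its $l$-th row set to zero. It is $\mathcal F$-measurable, and $w=M_0E_{l,\cdot}^\top/n$. Given $\mathcal F$, the entries $E_{lj}$ are independent and centered, with variances $\sigma_{lj}^2$. Hence
\[
\E\big[\|Qw\|^2\mid\mathcal F\big]\le n^{-2}\max_j\sigma_{lj}^2\,\|QM_0\|_\F^2\le n^{-2}\max_j\sigma_{lj}^2\,\|M_0\|^2 .
\]
Take square roots and then expectations. Since $\E\max_j\sigma_{lj}^2\lesssim L\sigma_l^2$ and $\|M_0\|\le\|M\|$, Cauchy--Schwarz and (b) give the claim. \qed

\subsection{Proof of Lemma~\ref{lem:clt}}

Given $X$, the row $E_{l,\cdot}$ is independent of $\widetilde M$, and $\widetilde M$ has the law of $M$. We have
\[
Z-w^\top\Us\Li=\Big(\frac1n\sum_jE_{lj}\widetilde M_{lj}\Big)U^\star_{l,\cdot}\Li .
\]
The scalar factor has second moment $n^{-1}\E[\sigma_{l1}^2(X_{l1}^2+\sigma_{l1}^2)]\lesssim\sigma_l^2\tau^2$. This proves the first claim.

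\paragraph{Covariance.}
Let $\widetilde m_j$ be the columns of $\widetilde M$. Then $Z^\top$ is the sum of the independent centered vectors $z_j=n^{-1}E_{lj}\Li U^{\star\top}\widetilde m_j$. Conditioning on $X$ and using the Gaussian fourth moment formula, we find
\begin{align*}
\E\big[E_{lj}^2\widetilde m_j\widetilde m_j^\top\big]
&=\E\big[\sigma_{lj}^2\big(x_jx_j^\top+\mathsf{diag}(\sigma_{1j}^2,\dots,\sigma_{dj}^2)\big)\big]\\
&=\sigma_l^2S^\star+\frac{2(1-p)}pS^\star e_le_l^\top S^\star+n\,\mathsf{diag}(d^\star_{l,1},\dots,d^\star_{l,d}).
\end{align*}
So the covariance of $Z$ is exactly $\Sig$.

\paragraph{Third moments.}
By \eqref{eq:E}, $\E[E_{ij}^4\mid X]\lesssim p^{-3}(\theta X_{ij}^4+\omega_i^4)\lesssim\sigma_{ij}^4/p$. For a unit vector $a$ in the range of $\Us$, it follows that
\[
\E\big[(a^\top\widetilde m_j)^4\mid X\big]\lesssim(a^\top x_j)^4+\Big(\sum_ia_i^2\sigma_{ij}^2\Big)^2+\frac1p\sum_ia_i^4\sigma_{ij}^4 .
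\]
Since $\sum_ia_i^4\le\nu^2$, the bounds \eqref{eq:gauss} yield
\[
\E(E_{lj}\,a^\top\widetilde m_j)^4\lesssim\sigma_l^4\,n^2\tau^4\Big(\frac1p+\frac{\nu^2}{p^2}\Big).
\]
Let $y_j=(\Sig)^{-1/2}z_j$. Each coordinate of $y_j$ has the form $c\,E_{lj}a^\top\widetilde m_j$, with $a$ as above and $|c|\le1/(ns)$. Also, $\sum_j\E\|y_j\|^2=r$. By Cauchy--Schwarz, Lemma~\ref{lem:par} and \eqref{eq:hyp},
\begin{align*}
r^{1/4}\sum_j\E\|y_j\|^3\le r^{3/4}\Big(\sum_j\E\|y_j\|^4\Big)^{1/2}
&\lesssim r^{7/4}\,\frac{\sigma_l^2\tau^2}{s^2}\Big(\frac1{np}+\frac{\mu r}{ndp^2}\Big)^{1/2}\\
&\le\kappa^3\kw\mu r^{11/4}\Big(\frac1{np}+\frac{\mu r}{ndp^2}\Big)^{1/2}\lesssim L^{-3}.
\end{align*}
Theorem~\ref{thm:BE}(a) completes the proof. \qed

\section{Other useful results}\label{app:tools}

\begin{theorem}[{\citealp[Theorem~I]{Tropp}}]\label{thm:tropp}
Let $W=\sum_jW_j$ be a finite sum of independent centered $d_1\times d_2$ random matrices. Define the variance parameter $v=\max(\|\E WW^\top\|,\|\E W^\top W\|)$, and let $C=4(1+2\lceil\log(d_1+d_2)\rceil)$. Then
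\[
(\E\|W\|^2)^{1/2}\le\sqrt{Cv}+C\big(\E\max_j\|W_j\|^2\big)^{1/2}.
\]
\end{theorem}

\begin{theorem}[{\citealp[Theorems~1.1 and~1.2]{Raic}}]\label{thm:BE}
Let $\mathcal C\subseteq\mathbb R^r$ be measurable and convex.
\begin{enumerate}
\item[(a)] If $y_1,\dots,y_n$ are independent centered vectors whose sum has covariance $I_r$, then
\[
\Big|\Prob\Big(\sum_jy_j\in\mathcal C\Big)-\mathcal N(0,I_r)\{\mathcal C\}\Big|\le(42r^{1/4}+16)\sum_j\E\|y_j\|^3 .
\]
\item[(b)] Let $\mathcal B$ be the closed unit ball and $h>0$. The convex sets $\mathcal C^h=\mathcal C+h\mathcal B$ and $\mathcal C^{-h}=\{x:x+h\mathcal B\subseteq\mathcal C\}$ satisfy $\mathcal N(0,I_r)\{\mathcal C^h\setminus\mathcal C^{-h}\}\le2r^{1/4}h$.
\end{enumerate}
\end{theorem}

\section{Additional discussion: the number of iterations when $p=1$}\label{app:p1}

We justify Remark~\ref{rem:p1}. Take $p=r=1$, a large $n=d$, and $S^\star=vv^\top$. Here $v$ is a positive unit vector whose entries take two values in the ratio $2:1$. Let the noise be $\mathcal N(0,\omega^2)$. Then $\kappa=\kw=1$ and $\mu\le4$, and \eqref{eq:hyp} holds for all small $\omega$. The original iteration requirement is met by any $t_0\ge C\log n$, however small $\omega$ is.

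First let $\omega=0$. After rescaling, the iterates are deterministic, with $G^t=vv^\top+D^t$ and $D^0\ne0$. By the proof of Lemma~\ref{lem:crude}, the top eigenvalue of $G^t$ is simple and positive. By the Perron--Frobenius theorem, $S^t$ has positive entries. If $D^{t+1}=0$, then the rank-one matrix $S^t$ has the diagonal of $vv^\top$ and so equals $vv^\top$. This forces $D^tv=0$, that is, $D^t=0$. Hence $D^t\ne0$ for all $t$.

If $U^t=\pm v$, then $D^t=cI$ for some $c\ne0$. In that case $D^{t+1}=c\,\dg(vv^\top)$ is not a multiple of $I$, so $U^{t+1}\ne\pm v$. Thus there are arbitrarily large $t_0$ with $U^{t_0}\ne\pm v$.

Fix such a $t_0$ and let $\omega\to0$. By continuity of the iteration, some coordinate $[UR-v]_l$ converges in probability to a nonzero constant, while $\Sig\to0$. For a small fixed interval $\mathcal C$ around zero, the error in Theorem~\ref{thm:main} therefore tends to $1$. So when $p=1$ the number of iterations must depend on the noise level.

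\end{document}
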